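\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ic}{\sqrt{-1}}
\newcommand{\bw}{\overline{w}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\num}{\mathcal{N}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\Wedge}{\Lambda^{0,\bullet}}
\newcommand{\ahf}{\Omega^{0,\bullet}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Bergman kernel in higher degrees]{The leading term of the Bergman kernel
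in higher degrees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Puchol and Zhu on the Bergman kernel of the
spin${}^c$ Dirac operator of a compact K\"ahler manifold, twisted by high powers of a
positive line bundle and by a vector bundle that need not be holomorphic. The theorem
says that on $(0,2j)$-forms the first $2j$ coefficients of the diagonal expansion
vanish, and it identifies the next one. We treat all degrees at once, by conjugating
the square of the Dirac operator with an explicit bundle automorphism. One integration
by parts gives an $L^2$ estimate, and the positivity of the Bergman kernel makes it
pointwise.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For a positive line bundle $L$ on a compact K\"ahler manifold, the Bergman kernel of
$L^p$ has an asymptotic expansion on the diagonal as $p\to+\infty$. This goes back to
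Tian \cite{Ti}, Catlin \cite{Ca} and Zelditch \cite{Ze}; the book \cite{MM07} gives an
account of the subject. Dai, Liu and Ma \cite{DLM} extended the expansion to the
projection onto the kernel of the spin${}^c$ Dirac operator. In that setting one may
twist $L^p$ by a bundle $E$ with an arbitrary Hermitian connection, and the Bergman
kernel then has components of positive degree.

Charbonneau and Stern \cite{CS} found the leading term of the integrated trace of the
component of degree $2j$, by constructing an approximate heat kernel. Puchol and Zhu
\cite{PZ} obtained the pointwise result. They rescale the operator in normal
coordinates, write each coefficient as a contour integral of products of resolvents of
a harmonic oscillator, following \cite[Chapter 4]{MM07}, and determine which products
can reach degree $2j$. Wang and Sun \cite{WS} applied the same method to line bundles
of mixed curvature.

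Here we prove the theorem of Puchol and Zhu by a global argument, with no normal
coordinates, model operator or resolvent. From the theory of Bergman kernels we take
only the existence of the diagonal expansion, which is needed to state the theorem, and
the value of its coefficient $\bb_0$.

Let us fix the setting. Let $(X,\omega,J)$ be a compact K\"ahler manifold of complex
dimension $n$, with metric $g^{TX}=\omega(\cdot,J\cdot)$ and volume form $dv_X$. Let
$(L,h^L)$ be a holomorphic Hermitian line bundle whose Chern curvature $R^L$ satisfies
\begin{equation}
\label{prequant}
\omega=\frac{\ic}{2\pi}R^L .
\end{equation}
Let $(E,h^E)$ be a smooth Hermitian vector bundle, with a Hermitian connection
$\nabla^E$ of curvature $R^E$. We write $(w_\ell)$ for a local orthonormal frame of
$T^{(1,0)}X$, and $(\bw^\ell)$ for the frame dual to $(\bw_\ell)$. The bundle
$\Wedge(T^*X)$ carries the metric for which the forms
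$\bw^{\ell_1}\wedge\dots\wedge\bw^{\ell_q}$, $\ell_1<\dots<\ell_q$, are orthonormal.
Set
\[
\E=\Wedge(T^*X)\otimes E .
\]
Let $I_q$ be the orthogonal projection of $\E$ onto $\Lambda^{0,q}(T^*X)\otimes E$, and
let $\num=\sum_q qI_q$ be the number operator. Sections of $\End(\E)$ also act on
$\E\otimes L^p$, through the identification $\End(\E\otimes L^p)=\End(\E)$.

The $(0,1)$-part of the connection of $L^p\otimes E$ extends by the Leibniz rule to an
operator $\db$ on $\ahf(X,L^p\otimes E)$. With $\db^*$ its formal $L^2$-adjoint, put
\begin{equation}
D_p=\sqrt2\,\big(\db+\db^*\big).
\end{equation}

\begin{defn}
The \emph{Bergman kernel} $P_p(x,y)$ is the kernel, with respect to $dv_X(y)$, of the
$L^2$-orthogonal projection onto $\ker(D_p)$.
\end{defn}

Since $X$ is K\"ahler, $D_p$ is the spin${}^c$ Dirac operator (see
Section~\ref{square}). The following theorem therefore applies.

\begin{thm}[{Dai--Liu--Ma \cite[Theorem 1.1]{DLM}}]
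\label{thmDLM}
There are smooth sections $\bb_r$ of $\End(\E)$, with $\bb_0=I_0$, such that for all
$k,l\in\N$,
\begin{equation}
\label{expansion}
p^{-n}P_p(x,x)=\sum_{r=0}^k\bb_r(x)\,p^{-r}+O(p^{-k-1})
\end{equation}
in the $\mathscr{C}^l$-norm on $X$, as $p\to+\infty$.
\end{thm}

The $(0,2)$-part of $R^E$ acts on $\E$ by
\begin{equation}
\label{defR}
\RR=\sum_{\ell,m=1}^n R^E(\bw_\ell,\bw_m)\,\bw^\ell\wedge\bw^m\wedge{} .
\end{equation}
The sum runs over all ordered pairs, so that $\RR=2\db^2$. This is the normalization
used in \cite[proof of Proposition 2.9]{PZ}. The result we prove is the following.

\begin{thm}[{Puchol--Zhu \cite[Theorem 1.4]{PZ}}]
\label{thmPZ}
Let $j,k\in\N$ with $k\geq 2j$. As $p\to+\infty$,
\begin{equation}
\label{PZ1}
p^{-n}I_{2j}P_p(x,x)I_{2j}=\sum_{r=2j}^k I_{2j}\bb_r(x)I_{2j}\,p^{-r}+O(p^{-k-1})
\end{equation}
in every $\mathscr{C}^l$-norm, and
\begin{equation}
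\label{PZ2}
I_{2j}\bb_{2j}(x)I_{2j}
=\frac{1}{(4\pi)^{2j}}\frac{1}{2^{2j}(j!)^2}\,
I_{2j}\big(\RR_x^j\big)\big(\RR_x^j\big)^*I_{2j}.
\end{equation}
\end{thm}

We deduce it from a single limit, which contains all the degrees. The exponentials
below are finite sums, because $\RR$ raises the degree.

\begin{thm}
\label{thmlimit}
Uniformly in $x\in X$,
\begin{equation}
\label{limit}
\lim_{p\to+\infty}\;p^{-n}\,p^{\num/2}\,P_p(x,x)\,p^{\num/2}
=e^{-\RR_x/8\pi}\,I_0\,e^{-\RR_x^*/8\pi}.
\end{equation}
\end{thm}

Taking traces in Theorem \ref{thmPZ} gives \cite[Corollary 1.5]{PZ}, the pointwise form
of \cite[(1.3)]{CS} (where the normalizations are different).

\begin{cor}
Let $\|\RR_x^j\|$ be the Hilbert--Schmidt norm of $\RR_x^jI_0$. Uniformly in $x\in X$,
\[
\tr\big[I_{2j}P_p(x,x)I_{2j}\big]
=\frac{\|\RR_x^j\|^2}{(8\pi)^{2j}(j!)^2}\,p^{n-2j}+O(p^{n-2j-1}).
\]
\end{cor}

\begin{rem}
Several ingredients of the proof have a history. Formula \eqref{weitz} below is
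standard, and is also the starting point of \cite[Section 2]{CS}. The Lichnerowicz
formula was used in \cite{BU} and \cite{MM02} to show that the elements of $\ker(D_p)$
concentrate in degree $0$; Proposition \ref{estimate} is a weighted version of that
argument. The weight $p^{\num/2}$ is analogous to Getzler's rescaling \cite{Ge}, and
taking the real part of a conjugated quadratic form is the device behind Agmon's
estimates \cite{Ag}. The simplification comes from two further steps: the conjugation
by $e^{\RR/8\pi}$, and the use of positivity in Lemma \ref{positivity}.

Puchol and Zhu also study the two coefficients that follow \eqref{PZ2}, in
\cite[Theorems 1.7 and 1.8]{PZ}. Those are separate statements, and we do not treat
them.
\end{rem}

The paper has two further sections. Section \ref{conjugating} contains the conjugation
of $D_p^2$ and the resulting $L^2$ estimate on $\ker(D_p)$. In Section \ref{leading} we
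make this estimate pointwise and prove Theorems \ref{thmlimit} and \ref{thmPZ}.

Repeated indices $\ell,m$ are summed from $1$ to $n$. The symbols
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, applied to sections, denote the $L^2$
product and norm. Constants are independent of $p$.

\section{Conjugating $D_p^2$ and an $L^2$ estimate}
\label{conjugating}

In Section \ref{square} we recall the formula for $D_p^2$. In Section \ref{weight} we
remove from it the term that raises the degree, and we deduce an estimate for the
elements of $\ker(D_p)$.

\subsection{A formula for $D_p^2$}
\label{square}

The Levi-Civita connection preserves types, so it induces a degree-preserving
connection on $\Wedge(T^*X)$, whose curvature $R^\Lambda$ is of type $(1,1)$. Let
$\nabla$ be the resulting connection on $\E\otimes L^p$. Its curvature is
$F=R^\Lambda+R^E+pR^L$. We denote the $(0,1)$-part of $\nabla$ by $\nabla''$, and regard
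it as an operator with values in sections of the tensor product
$T^{*(0,1)}X\otimes(\E\otimes L^p)$.

Put $\e_\ell=\bw^\ell\wedge$ and $\iota_\ell=i_{\bw_\ell}$, so that
$\iota_m\e_\ell+\e_\ell\iota_m=\delta_{\ell m}$ and $\num=\e_\ell\iota_\ell$. As the
Levi-Civita connection is torsion-free, we have the usual formulas
\begin{equation}
\label{dbar}
\db=\e_\ell\nabla_{\bw_\ell},\qquad
\db^*=-\iota_m\nabla_{w_m},\qquad
(\nabla'')^*\nabla''=-\nabla^2_{w_\ell,\bw_\ell},
\end{equation}
the last two by Stokes' theorem. Here
$\nabla^2_{u,u'}=\nabla_u\nabla_{u'}-\nabla_{\nabla^{TX}_uu'}$, and
$\nabla^2_{u,u'}-\nabla^2_{u',u}=F(u,u')$. On a K\"ahler manifold $\nabla$ is the
Clifford connection, so the first two formulas say that $D_p$ is the spin${}^c$ Dirac
operator.

\begin{prop}
There is a smooth section $K$ of $\End(\E)$, which preserves the degree and does not
depend on $p$, such that
\begin{equation}
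\label{weitz}
D_p^2=2(\nabla'')^*\nabla''+4\pi p\,\num+\RR+\RR^*+K .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{dbar},
\[
\db^*\db+\db\db^*
=-\iota_m\e_\ell\nabla^2_{w_m,\bw_\ell}-\e_\ell\iota_m\nabla^2_{\bw_\ell,w_m}
=(\nabla'')^*\nabla''+\e_\ell\iota_mF(w_m,\bw_\ell).
\]
Condition \eqref{prequant} means that $R^L(w_m,\bw_\ell)=2\pi\delta_{\ell m}$. Hence the
last term equals $2\pi p\num+\frac12K$, where
$K=2\e_\ell\iota_m(R^\Lambda+R^E)(w_m,\bw_\ell)$. Since $R^\Lambda$ and $R^L$ are of type
$(1,1)$, we also have
\[
\db^2=\e_\ell\e_m\nabla^2_{\bw_\ell,\bw_m}
=\tfrac12\e_\ell\e_mF(\bw_\ell,\bw_m)=\tfrac12\RR ,
\]
and so $(\db^*)^2=\frac12\RR^*$. Adding these identities gives \eqref{weitz}.
\end{proof}

\subsection{The conjugated operator}
\label{weight}

Define two automorphisms of $\E$ by
\begin{equation}
\label{defG}
U=e^{\RR/8\pi},\qquad G_p=U\,p^{\num/2}.
\end{equation}
The operator $\RR$ raises the degree by $2$. It follows that $I_0G_p=I_0$, and that
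\[
p^{\num/2}\,\RR\,p^{-\num/2}=p\,\RR,\qquad
p^{\num/2}\,\RR^*p^{-\num/2}=p^{-1}\RR^*,\qquad
[\num,\RR^k]=2k\,\RR^k .
\]
The last identity gives $4\pi[\num,U]=U\RR$, that is,
\[
U\,(4\pi\num+\RR)\,U^{-1}=4\pi\num .
\]
The terms $(\nabla'')^*\nabla''$, $\num$ and $K$ in \eqref{weitz} commute with
$p^{\num/2}$. We therefore obtain
\begin{equation}
\label{conj}
G_pD_p^2G_p^{-1}
=2\,U(\nabla'')^*\nabla''U^{-1}+4\pi p\,\num+U\big(K+p^{-1}\RR^*\big)U^{-1}.
\end{equation}

\begin{prop}
\label{estimate}
There is $C>0$ such that, for all large $p$ and all $s\in\ker(D_p)$,
\begin{equation}
\label{L2}
\langle\num G_ps,G_ps\rangle\leq\frac{C}{p}\,\|s\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $v=G_ps$. The operator \eqref{conj} annihilates $v$, and its last term is bounded
uniformly in $p\geq1$. Pairing with $v$ and taking real parts, we get
\begin{equation}
\label{pairing}
2\re\big\langle\nabla''(U^{-1}v),\nabla''(U^*v)\big\rangle
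+4\pi p\,\langle\num v,v\rangle\leq C_1\|v\|^2 .
\end{equation}
By the Leibniz rule, $\nabla''(U^{-1}v)=U^{-1}\alpha$ and $\nabla''(U^*v)=U^*\beta$, with
\[
\alpha=\nabla''v+U(\nabla''U^{-1})\,v,\qquad
\beta=\nabla''v+(U^*)^{-1}(\nabla''U^*)\,v .
\]
The derivatives of $U^{-1}$ and $U^*$ are taken in $\End(\E)$, so they do not depend on
$p$. Thus $\|\alpha-\beta\|\leq C_2\|v\|$, and the first term of \eqref{pairing} is
\[
2\re\langle\alpha,\beta\rangle
=\tfrac12\|\alpha+\beta\|^2-\tfrac12\|\alpha-\beta\|^2\geq-\tfrac12C_2^2\,\|v\|^2 .
\]
Since $1\leq I_0+\num$ and $I_0v=I_0s$, we conclude that
\[
p\,\langle\num v,v\rangle\leq C_3\|v\|^2
\leq C_3\big(\|s\|^2+\langle\num v,v\rangle\big).
\]
For $p\geq2C_3$ this gives \eqref{L2}, with $C=2C_3$.
\end{proof}

\section{The leading coefficient in each degree}
\label{leading}

Section \ref{pointwise} contains the lemma that turns an integrated bound into a
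pointwise one. The two theorems are proved in Sections \ref{prooflimit} and
\ref{proofPZ}.

\subsection{A positivity lemma}
\label{pointwise}

\begin{lemma}
\label{positivity}
Let $f_p\geq0$ and $a_0,\dots,a_d$ be continuous functions on $X$ such that, as
$p\to+\infty$,
\[
f_p=\sum_{r=0}^d a_r\,p^{r/2}+o(1)\ \text{ uniformly on }X,
\qquad\text{and}\qquad \int_Xf_p\,dv_X\longrightarrow0 .
\]
Then $f_p\to0$ uniformly on $X$.
\end{lemma}

\begin{proof}
We show that all the $a_r$ vanish. If not, let $r$ be the largest index with
$a_r\not\equiv0$. Then $p^{-r/2}f_p\to a_r$ uniformly. So $a_r\geq0$ and
$\int_Xa_r\,dv_X=0$, which forces $a_r\equiv0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmlimit}}
\label{prooflimit}

For $x\in X$, consider the evaluation map
\[
T_p(x)\colon\ker(D_p)\to(\E\otimes L^p)_x,\qquad s\mapsto p^{-n/2}(G_ps)(x).
\]
If $(s_\nu)$ is an orthonormal basis of $\ker(D_p)$, then
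$P_p(x,x)=\sum_\nu s_\nu(x)\otimes s_\nu(x)^*$. Hence
\begin{equation}
\label{TT}
T_p(x)T_p(x)^*=p^{-n}\,G_p\,P_p(x,x)\,G_p^* .
\end{equation}
We claim that $T_pT_p^*\to I_0$ uniformly on $X$.

Let $f_p=\tr[\num\,T_pT_p^*]$, a nonnegative function on $X$. The automorphism $G_p$ is
a polynomial of degree at most $n$ in $\sqrt p$, with smooth coefficients. So
\eqref{TT} and \eqref{expansion}, with $k=n$, show that $f_p$ has an expansion of the
form required in Lemma \ref{positivity}. Moreover, \eqref{expansion} gives
$\dim\ker(D_p)=\int_X\tr P_p(x,x)\,dv_X=O(p^n)$. By Proposition \ref{estimate}, for
large $p$,
\[
\int_Xf_p\,dv_X=p^{-n}\sum_\nu\langle\num G_ps_\nu,G_ps_\nu\rangle
\leq C\,p^{-n-1}\dim\ker(D_p)=O(p^{-1}).
\]
Lemma \ref{positivity} now shows that $f_p\to0$ uniformly. As $1-I_0\leq\num$, the
squared Hilbert--Schmidt norm of $(1-I_0)T_p(x)$ is at most $f_p(x)$. Therefore
\begin{equation}
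\label{high}
(1-I_0)T_p\longrightarrow0\quad\text{uniformly on }X .
\end{equation}
On the other hand, $I_0G_p=I_0$ and $\bb_0=I_0$ give
\begin{equation}
\label{low}
(I_0T_p)(I_0T_p)^*=p^{-n}I_0P_p(x,x)I_0\longrightarrow I_0\quad\text{uniformly on }X .
\end{equation}
In particular $I_0T_p$ is uniformly bounded. Writing $T_p=I_0T_p+(1-I_0)T_p$, we get the
claim from \eqref{high} and \eqref{low}.

Finally, by \eqref{defG} and \eqref{TT},
\[
p^{-n}\,p^{\num/2}P_p(x,x)\,p^{\num/2}=U^{-1}\,T_pT_p^*\,(U^{-1})^*
\longrightarrow U^{-1}I_0\,(U^{-1})^* ,
\]
which is \eqref{limit}. \qed

\subsection{Proof of Theorem \ref{thmPZ}}
\label{proofPZ}

Multiply \eqref{limit} by $I_{2j}$ on both sides. Since
$I_{2j}e^{-\RR/8\pi}I_0=\frac{(-1)^j}{(8\pi)^jj!}\,I_{2j}\RR^j$, we find
\begin{equation}
\label{block}
\lim_{p\to+\infty}p^{2j-n}\,I_{2j}P_p(x,x)I_{2j}
=\frac{1}{(8\pi)^{2j}(j!)^2}\,I_{2j}\big(\RR_x^j\big)\big(\RR_x^j\big)^*I_{2j}.
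\end{equation}
By \eqref{expansion},
\[
p^{2j-n}\,I_{2j}P_p(x,x)I_{2j}=\sum_{r=0}^{2j}I_{2j}\bb_r(x)I_{2j}\,p^{2j-r}+O(p^{-1}).
\]
A polynomial in $p$ with a finite limit at infinity is constant. Thus
$I_{2j}\bb_r(x)I_{2j}=0$ for $r<2j$ and all $x\in X$, and \eqref{expansion} becomes
\eqref{PZ1}, in every $\mathscr{C}^l$-norm. The constant term $I_{2j}\bb_{2j}(x)I_{2j}$
equals the right-hand side of \eqref{block}, which is \eqref{PZ2}. \qed

\begin{rem}
Multiplying \eqref{limit} by $I_{2i}$ on the left and by $I_{2j}$ on the right gives the
mixed blocks in the same way: $I_{2i}\bb_rI_{2j}=0$ for $r<i+j$, and
\[
I_{2i}\bb_{i+j}I_{2j}=\frac{(-1)^{i+j}}{(8\pi)^{i+j}\,i!\,j!}\;\RR^i\,I_0\,(\RR^j)^* .
\]
The blocks of the projection that start in degree $0$ were studied in \cite{CS}.
\end{rem}

\end{document}
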